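\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\mi}{\mathrm i}
\newcommand{\me}{\mathrm e}
\newcommand{\md}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
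\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\title{Spectra of Gaussian Quantum Markov Semigroups\\ on Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\cT_t)_{t\ge0}$ be a Gaussian quantum Markov semigroup on $d$ modes, with stable drift and a faithful normal invariant state $\rho$. For $1<p<\infty$ and $s\in[0,1]$, the embedding $B\mapsto\rho^{s/p}B\rho^{(1-s)/p}$ induces a closed operator $L^{(p,s)}$ on the Schatten class $\cB_p(\mathsf h)$. We determine its spectrum for all parameters off the boundary of an explicit convex set. Inside this set, the spectrum consists of the non-negative integer combinations of the drift eigenvalues, as it does for $p=2$. Outside, it is the whole complex plane. We also give necessary and sufficient conditions for the induced maps to be bounded and for them to form a strongly continuous semigroup; the two conditions are different. The classical Ornstein--Uhlenbeck spectral formula holds for all one-mode semigroups exactly when $|2s-1|\le\sqrt{p-1}$, and for all semigroups on $d\ge2$ modes exactly when $|2s-1|\le p-1$. Our examples also show that the range found by Le Merdy and Zadeh for extending completely positive maps to noncommutative $L^p$-spaces is optimal.
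\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\mathsf h=\Gamma(\C^d)$ be the Fock space of $d$ bosonic modes, let $\cB_p(\mathsf h)$ be the Schatten class of exponent $p$, and let $\N=\{0,1,\ldots\}$. We consider a Gaussian quantum Markov semigroup (QMS) $(\cT_t)_{t\ge0}$ on $\cB(\mathsf h)$. We assume throughout that the eigenvalues $\lambda_1,\ldots,\lambda_{2d}$ of its drift matrix have negative real parts and that its normal invariant state $\rho$ is faithful. For $1<p<\infty$ and $s\in[0,1]$, set
\[
\mu:=s/p,\qquad \nu:=(1-s)/p,\qquad p':=p/(p-1).
\]
The \emph{induced maps} are defined on a dense subspace of $\cB_p(\mathsf h)$ by
\begin{equation}\label{eq-induced}
T_t(\rho^\mu B\rho^\nu):=\rho^\mu\cT_t(B)\rho^\nu,\qquad B\in\cB(\mathsf h).
\end{equation}
The values $s=0$ and $s=1/2$ give the GNS and KMS embeddings. The \emph{induced generator} $L=L^{(p,s)}$ is the closure in $\cB_p(\mathsf h)$ of the corresponding action of the Lindblad generator on embedded polynomials in the creation and annihilation operators. It is defined whether or not the maps $T_t$ are bounded, and it is their generator whenever they form a strongly continuous semigroup.

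For a classical Ornstein--Uhlenbeck operator with a nondegenerate invariant measure, Metafune, Pallara and Priola \cite{MPP02} proved that the $L^p$-spectrum is
\[
\Lambda:=\Big\{\sum_jn_j\lambda_j:n_j\in\N\Big\}
\]
for every $1<p<\infty$, where the $\lambda_j$ are the drift eigenvalues; see \cite{vN05} for infinite dimensions. In the quantum setting, a symmetric model was diagonalized in \cite{CFL00}. Fagnola and Li \cite{FL25} proved $\sigma(L^{(2,s)})=\Lambda$ for $d=1$ and every $s$. Li \cite{Li26} extended this to every $d$ by second quantization, a method going back to Evans and Lewis \cite{EL77}. On the trace class, the spectrum of the predual generator is the closed left half-plane \cite{FL26}. Liu, Wan and Wu \cite{LWW26} proved hypercontractivity at large times for the KMS embedding.

For $s=1/2$, the case $p\ne2$ can be reached from these results by interpolation. For general $s$, even the boundedness of $T_t$ is in question. This problem was raised for positive maps by Haagerup, Junge and Xu \cite{HJX10}. Le Merdy and Zadeh \cite{LZ24} proved boundedness for $2$-positive maps when $|2s-1|\le p-1$, and gave completely positive counterexamples when $p<2$ and $|2s-1|\ge\sqrt{p-1}$.

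A complete analogue of the classical theorem would assert that $\sigma(L^{(p,s)})=\Lambda$ for all $d$, $p$ and $s$. We show that this is false, and we locate the parameters for which it is true.

\paragraph{Main results and proof strategy.}
Put $n:=2d$. In the coordinates of Section~\ref{sec-framework}, the semigroup is described by a real $n\times n$ matrix $Z$, similar to the drift matrix, and by the positive matrix $\Delta$ through which the modular group acts on the field operators. Our results are expressed through the \emph{symbol}
\begin{equation}\label{eq-symbol}
q(x,y)=q_{\mu,\nu}(x,y):=-\big(\Delta^{1/2-\mu}x+\Delta^{\nu-1/2}y\big)^TZ\big(\Delta^{-\mu}x+\Delta^{\nu}y\big),\qquad x,y\in\R^n.
\end{equation}
For a quadratic form $R$ on $\R^n\oplus\R^n$, write $R^\sharp(x,y):=R(x,0)+R(0,y)$, and let $R^\flat:=R-R^\sharp$ be its mixed part. We use the set
\[
\cK:=\big\{(\mu,\nu)\in\R^2:\Re(\me^{\mi\theta}q_{\mu,\nu})\ge0\text{ for some }|\theta|<\pi/2\big\}
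\]
and the condition
\begin{equation}\label{G}
\Re q\ge0\quad\text{and}\quad|\Im q^\flat|\le\kappa\Re q^\sharp\ \text{ for some }\kappa<\infty.\tag{G}
\end{equation}

\begin{theorem}\label{thm-spectrum}
The set $\cK$ is convex and contains $[0,1/2]^2$. Condition \eqref{G} holds on this square.
\begin{enumerate}
\item[(a)] If $(\mu,\nu)$ is an interior point of $\cK$, or if \eqref{G} holds, then $L$ has compact resolvent and $\sigma(L)=\Lambda$. All generalized eigenvectors are embedded polynomials, and $z\in\Lambda$ has algebraic multiplicity $\#\{(n_j)\in\N^{2d}:\sum_jn_j\lambda_j=z\}$.
\item[(b)] If $(\mu,\nu)\notin\cK$, then $\sigma(L)=\C$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-generation}
\begin{enumerate}
\item[(a)] The maps $T_t$ are bounded for all $t>0$ if and only if $\Re q\ge0$. In that case they are nuclear for all $t>0$.
\item[(b)] They form a strongly continuous semigroup on $\cB_p(\mathsf h)$ if and only if \eqref{G} holds. The generator is then $L$.
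\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-ranges}
Put $r_1:=\sqrt{p-1}$, and $r_d:=p-1$ for $d\ge2$.
\begin{enumerate}
\item[(a)] If $|2s-1|\le r_d$, then for every $d$-mode semigroup as above, $(T_t)_{t\ge0}$ is strongly continuous and $\sigma(L)=\Lambda$.
\item[(b)] If $|2s-1|>r_d$, there is such a semigroup for which $T_t$ is unbounded for all small $t>0$ and $\sigma(L)=\C$.
\end{enumerate}
\end{theorem}

For $d=2$, Theorem~\ref{thm-ranges}(b) covers the interval $p-1<|2s-1|<\sqrt{p-1}$ between the two results of \cite{LZ24}, and shows that their positive result is optimal for $1<p<2$. Example~\ref{ex-exceptional} shows that the two conditions in Theorem~\ref{thm-generation} differ. One case is left open: we do not determine the spectrum at those points of the null set $\partial\cK$ where \eqref{G} fails.

The starting point is that an embedded exponential of a complexified field operator is a multiple of $W(x)\rho^{1/p}W(y)$, where $W$ denotes the Weyl operators. Its Schatten norm is therefore explicit. Testing on exponentials is classical for the Hermite semigroup \cite{Wei79}. Aleman and Viola \cite{AV18} characterized boundedness and compactness of quadratic evolutions on weighted Fock spaces by monotonicity of the weight along a linear flow, and Proposition~\ref{prop-test} is a Schatten-class version of their criterion. They also record that the resolvent set of a quadratic operator on $L^2$ is empty if the Poisson bracket of the real and imaginary parts of its symbol does not vanish on the zero set. Theorem~\ref{thm-spectrum}(b) needs no bracket hypothesis: stability of the drift and a gradient-flow argument replace it. For Theorem~\ref{thm-generation}(b), we compare $T_t$ at small times with the Schur multiplier $\me^{-tq(x,y)}$, using phase-space integrals in the manner of \cite{Wer84}. The form $\Re q$ may be degenerate here, as in the $L^2$ theory of \cite{HP09}.

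Section~\ref{sec-framework} introduces the coherent operators and computes the point spectrum. Section~\ref{sec-bounded} treats boundedness and convexity, and Section~\ref{sec-continuity} treats strong continuity. Theorems~\ref{thm-spectrum} and~\ref{thm-ranges} are proved in Sections~\ref{sec-spectra} and~\ref{sec-ranges}. Appendix~\ref{app-schur} contains the Schur multiplier estimates and Appendix~\ref{app-orbits} the critical point arguments.

\section{The Finite-Mode Gaussian Framework}\label{sec-framework}

\subsection{Standard Form}

The invariant state is Gaussian. After conjugation by a Gaussian unitary, we may therefore assume that $\rho=\bigotimes_j(1-\me^{-\beta_j})\me^{-\beta_ja_j^\dagger a_j}$ with $0<\beta_j<\infty$; see \cite{FPSU25} and \cite[Section~2]{LWW26}. Define
\[
\Delta^r:=\bigoplus_{j=1}^d\big(\cosh(r\beta_j)-\mi\sinh(r\beta_j)J\big),\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
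\]
The matrix $\Delta$ is positive definite, $1$ is not an eigenvalue, and $\Delta^T=\overline\Delta=\Delta^{-1}$. For $\xi\in\C^n$, set
\begin{align*}
\phi(\xi)&:=\sum_j\sqrt{\sinh(\beta_j/2)}\,\big((\xi_{2j-1}+\mi\xi_{2j})a_j^\dagger+(\xi_{2j-1}-\mi\xi_{2j})a_j\big),\\
E(\xi)&:=\exp\big\{\mi\phi(\xi)+\tfrac12\xi^T\Delta^{-1/2}\xi\big\}.
\end{align*}
The span $\cE$ of the exponential vectors is invariant under $E(\xi)$ and all real powers of $\rho$. On $\cE$, the canonical commutation relations give
\begin{equation}\label{eq-E}
E(\xi)E(\xi')=\me^{-\xi^T\Delta^{-1/2}\xi'}E(\xi+\xi'),\qquad\rho^rE(\xi)\rho^{-r}=E(\Delta^r\xi).
\end{equation}
For $x\in\R^n$, the Weyl operator is $W(x):=\me^{\mi\phi(x)}$, and $\Tr(\rho E(x))=1$. We have $W(x)W(x')=\me^{-\mi\omega(x,x')/2}W(x+x')$, with the real symplectic form $\omega$ given by $\mi\omega(x,x')=x^T(\Delta^{-1/2}-\Delta^{1/2})x'$.

The known action of a Gaussian QMS on Weyl operators, together with the invariance of $\rho$, now reads
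\begin{equation}\label{eq-action}
\cT_t(E(x))=E(\me^{tZ}x),\qquad x\in\R^n,
\end{equation}
where $Z$ is real and similar to the drift matrix. Complete positivity is equivalent to
\begin{equation}\label{eq-CP}
\mathbf C:=-(\Delta^{-1/2}Z+Z^T\Delta^{-1/2})\ge0.
\end{equation}
Conversely, every real matrix satisfying \eqref{eq-CP} defines through \eqref{eq-action} a Gaussian QMS with invariant state $\rho$. For these facts see \cite{DVV79,FPSU25} and \cite[Section~2.2]{LWW26}. A matrix is called \emph{stable} if its eigenvalues have negative real parts.

\subsection{Coherent Operators}

For $X=(x,y)\in\R^{2n}$, put
\[
\xi(X):=\Delta^{-\mu}x+\Delta^\nu y,\qquad\eta(X):=\Delta^{1/2-\mu}x+\Delta^{\nu-1/2}y,\qquad b(X,X'):=\eta(X)^T\xi(X').
\]
Expanding, we obtain
\[
b(X,X')=x^T\Delta^{-1/2}x'+y^T\Delta^{1/2}y'+x^T\Delta^{1/p-1/2}y'+x'^T\Delta^{1/p-1/2}y.
\]
In particular,
\begin{equation}\label{eq-antisym}
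b(X,X')-b(X',X)=\mi\varpi(X,X'),\qquad\varpi(X,X'):=\omega(x,x')-\omega(y,y').
\end{equation}
Set $\varphi(X):=\frac12b(X,X)$ and $Q:=\Re\varphi$. The form $\Re b$ is symmetric. It is positive definite because $\cosh((1/p-1/2)\beta_j)<\cosh(\beta_j/2)$. Hence $\xi$ and $\eta$ are real-linear bijections from $\R^{2n}$ onto $\C^n$. We use $\xi$ to regard $Q$ and $q$ also as functions on $\C^n$.

Since $\Delta^{1/2}-\Delta^{-1/2}$ is invertible, $X\mapsto(\xi,\eta)$ extends to a complex-linear automorphism of $\C^{2n}$. In particular, $q=-\eta^TZ\xi$ is a nondegenerate complex quadratic form.

The maps $\cW(X)Y:=W(x)YW(y)$ are isometries of every Schatten class, and
\begin{equation}\label{eq-WW}
\cW(X)\cW(X')=\me^{-\mi\varpi(X,X')/2}\cW(X+X').
\end{equation}
Define $\psi:=\rho^{1/p}$, $\psi':=\rho^{1/p'}$, and
\[
u_X:=\cW(X)\psi,\qquad u'_X:=W(-y)\psi'W(-x).
\]
These trace-class operators are unit vectors in $\cB_p(\mathsf h)$ and $\cB_{p'}(\mathsf h)$, respectively.

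\begin{lemma}\label{lem-coherent}
Let $Y_\xi:=\rho^\mu E(\xi)\rho^\nu$ and $Y'_\eta:=\rho^{1/2-\nu}E(-\eta)\rho^{1/2-\mu}$. Then
\[
Y_{\xi(X)}=\me^{\varphi(X)}u_X,\qquad Y'_{\eta(X)}=\me^{\varphi(X)}u'_X,\qquad\Tr(Y'_\eta Y_\xi)=\me^{\eta^T\xi}.
\]
The families $(Y_\xi)$ and $(Y'_\eta)$ are entire and total in $\cB_p(\mathsf h)$ and $\cB_{p'}(\mathsf h)$, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq-E}, on $\cE$ we have
\[
E(x)\rho^{1/p}E(y)=\rho^\mu E(\Delta^{-\mu}x)E(\Delta^\nu y)\rho^\nu=\me^{-x^T\Delta^{1/p-1/2}y}\,Y_{\xi(X)}.
\]
This is the first identity, and the second is obtained in the same way. Both families are locally bounded and have entire matrix elements on $\cE$, so they are entire. For real $X$, the third identity holds at $(\xi(X),\eta(X))$ because $\Tr(u'_Xu_X)=1$. It extends to all $(\xi,\eta)$ by analyticity.

Finally, if $\Tr(Y'u_X)=0$ for all $X$, then $\psi Y'=0$ by $\sigma$-weak density of the span of the Weyl operators, and so $Y'=0$. The same reasoning applies to $(u'_X)$.
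\end{proof}

The orthogonality relations for Weyl operators, applied on both sides, give a constant $c_0>0$ such that
\begin{equation}\label{eq-reproducing}
\Tr(Y'Y)=c_0\int_{\R^{2n}}\Tr(Y'u_X)\Tr(u'_XY)\md X,\qquad Y,Y'\in\cB_2(\mathsf h).
\end{equation}

\subsection{The Induced Generator and Its Eigenvalues}

Let $Y_\xi=\sum_kH_k(\xi)$ and $Y'_\eta=\sum_kH'_k(\eta)$ be the expansions into homogeneous terms, and let $\cH_k$ be the span of the $H_k(\xi)$. The operator $H_k(\xi)$ is an embedded polynomial with leading term $\mi^k\phi(\xi)^k/k!$. Hence $\cX:=\sum_k\cH_k$ is the space of all embedded polynomials. It is dense by Lemma~\ref{lem-coherent}. The same lemma gives
\[
\Tr(H'_j(\eta)H_k(\xi))=\delta_{jk}(\eta^T\xi)^k/k!,
\]
so $\xi^{\otimes k}\mapsto H_k(\xi)$ identifies the $k$th symmetric power of $\C^n$ with $\cH_k$.

For any complex $n\times n$ matrix $A$, define $L_A$ on $\cX$ by
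\[
L_AH_k(\xi):=\partial_tH_k(\me^{tA}\xi)\big|_{t=0}.
\]
By \eqref{eq-action}, $L_Z$ is the embedded action of the Lindblad generator on polynomials.

\begin{proposition}\label{prop-point}
The operator $L_A$ is closable. Its closure, again denoted by $L_A$, has every $Y_\xi$ in its domain, and $L_AY_{\me^{\tau A}\xi}=\partial_\tau Y_{\me^{\tau A}\xi}$ for $\tau\in\C$. The point spectrum of $L:=L_Z$ is $\Lambda$, with generalized eigenvectors and multiplicities as in Theorem~\ref{thm-spectrum}(a).
\end{proposition}

\begin{proof}
Pairing with the $H'_k(\eta)$ defines bounded projections $\cP_k$ onto $\cH_k$. They commute with $L_A$ on $\cX$, and they separate points by Lemma~\ref{lem-coherent}. It follows that $L_A$ is closable and that its closure commutes with each $\cP_k$. The second assertion follows by differentiating $\sum_kH_k(\me^{\tau A}\xi)$ term by term.

Triangularizing $Z$ shows that the eigenvalues of $L$ on $\cH_k$, with multiplicity, are the numbers $\sum n_j\lambda_j$ with $\sum n_j=k$. Their real parts tend to $-\infty$ with $k$. Thus a generalized eigenvector $Y$ satisfies $\cP_kY=0$ for large $k$, and therefore belongs to $\cX$.
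\end{proof}

\section{Boundedness and Convexity}\label{sec-bounded}

\subsection{The Coherent Test}

The operators $Y_\xi$ are linearly independent by Lemma~\ref{lem-coherent}. For a complex matrix $K$, define $\Gamma_K$ on their span by $\Gamma_KY_\xi:=Y_{K\xi}$.

\begin{proposition}\label{prop-test}
If $\Gamma_K$ is bounded on $\cB_p(\mathsf h)$, then $Q(K\xi)\le Q(\xi)$ for all $\xi$. If $Q(K\xi)<Q(\xi)$ for all $\xi\ne0$, then $\Gamma_K$ extends to the nuclear operator
\begin{equation}\label{eq-integral}
\Gamma_KY=c_0\int\Tr(u'_XY)\,\Gamma_Ku_X\md X.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|\Gamma_Ku_X\|_p=\me^{Q(K\xi)-Q(\xi)}$, where $\xi=\xi(X)$. Rescaling $X$ proves the first claim. Under the second hypothesis this norm is integrable, so the right-hand side of \eqref{eq-integral} is an absolutely convergent integral of rank-one operators. To identify its value at $Y_{\xi_0}$, pair it with $Y'_\eta$. Since $\Tr(Y'_\eta\Gamma_Ku_X)=\Tr(Y'_{K^T\eta}u_X)$, formula \eqref{eq-reproducing} gives $\me^{\eta^TK\xi_0}=\Tr(Y'_\eta Y_{K\xi_0})$.
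\end{proof}

Put $q_A:=-\eta^TA\xi$, so that $q=q_Z$. Symmetry of $\Re b$ gives
\begin{equation}\label{eq-dQ}
\partial_tQ(\me^{tA}\xi)=-\Re q_A(\me^{tA}\xi).
\end{equation}
If $A$ is stable and $\Re q_A\ge0$, then
\begin{equation}\label{eq-Pi}
\Pi_t(\xi):=Q(\xi)-Q(\me^{tA}\xi)>0,\qquad t>0,\ \xi\ne0.
\end{equation}
Indeed, otherwise $r\mapsto Q(\me^{rA}\xi)$ would be constant on $[0,t]$, hence on $\R$ by analyticity, which stability forbids.

\begin{proof}[Proof of Theorem~\ref{thm-generation}(a)]
If $T_t$ is bounded, it agrees with $\Gamma_{\me^{tZ}}$ on $Y_x$ for real $x$ by \eqref{eq-action}, and on all $Y_\xi$ by analyticity. Conversely, if $\Gamma_{\me^{tZ}}$ is bounded, it satisfies \eqref{eq-induced} for Weyl operators. It then does so for all $B$, because $\cT_t$ is normal and the embedding is continuous from the $\sigma$-weak to the weak topology.

If $\Re q\ge0$, nuclearity follows from \eqref{eq-Pi} and Proposition~\ref{prop-test}. If $\Re q(\xi)<0$ for some $\xi$, then \eqref{eq-dQ} and Proposition~\ref{prop-test} show that $T_t$ is unbounded for all small $t>0$.
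\end{proof}

\subsection{Dependence on the Embedding}

In this subsection, $(\mu,\nu)$ ranges over $\R^2$. Expanding \eqref{eq-symbol} gives
\begin{equation}\label{eq-expanded}
q(x,y)=-x^T\Delta^{\mu-1/2}Z\Delta^{-\mu}x-y^T\Delta^{1/2-\nu}Z\Delta^\nu y+x^T\Delta^\mu\mathbf C\Delta^\nu y.
\end{equation}

\begin{lemma}\label{lem-convex}
The set $\cR:=\{(\mu,\nu,\theta):|\theta|<\pi/2,\ \Re(\me^{\mi\theta}q_{\mu,\nu})\ge0\}$ is convex and contains $[0,1/2]^2\times\{0\}$. Consequently, its projection $\cK$ is convex.
\end{lemma}

\begin{proof}
Take two points of $\cR$, and let $(\mu(z),\nu(z),\theta(z))$ be the complex affine function that takes these values at $z=0,1$. Fix $X$ and put $h(z):=\me^{\mi\theta(z)}q_{\mu(z),\nu(z)}(X)$. For real $r$, the matrix $\Delta^{\mi r}$ is real orthogonal. Imaginary shifts of $\mu$ and $\nu$ therefore only rotate $x$ and $y$, and an imaginary shift of $\theta$ multiplies by a positive number. Thus $\Re h\ge0$ on the boundary of the strip $0\le\Re z\le1$. In the strip, $|h(z)|\le C\me^{\alpha|\Im z|}$ with $\alpha=|\theta(1)-\theta(0)|<\pi$. The Phragm\'en--Lindel\"of principle gives $\Re h\ge0$ throughout the strip.

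At the corners $(0,0)$, $(\frac12,\frac12)$, $(0,\frac12)$ and $(\frac12,0)$, the form $2\Re q$ equals, respectively,
\[
(x+y)^T\mathbf C(x+y),\qquad(x+y)^T\Delta^{1/2}\mathbf C\Delta^{1/2}(x+y),\qquad\xi^*\mathbf C\xi,\qquad\xi^*\overline{\mathbf C}\xi.
\]
All four are non-negative by \eqref{eq-CP}.
\end{proof}

Write $q=P+\mi N$ with real forms $P$ and $N$. Since $N^\flat$ is bilinear in $(x,y)$, when $P\ge0$ condition \eqref{G} is equivalent to
\begin{equation}\label{eq-Gprime}
N^\flat(x,y)=0\quad\text{whenever }P(x,0)=0\text{ or }P(0,y)=0.
\end{equation}

\begin{lemma}\label{lem-interior}
Condition \eqref{G} holds on $[0,1/2]^2$ and in the interior of $\cK_0:=\{(\mu,\nu):\Re q_{\mu,\nu}\ge0\}$.
\end{lemma}

\begin{proof}
In both cases, the point lies on a horizontal and on a vertical segment of positive length in $\cK_0$. Suppose that $P(0,y)=0$, and put $v:=\mathbf C\Delta^\nu y$. By \eqref{eq-expanded}, $P(0,y)$ does not depend on $\mu$. Positivity along the horizontal segment therefore forces $\Re(\Delta^{\mu'}v)=0$, that is, $\Delta^{2\mu'}v=-\overline v$, for all $\mu'$ in an interval. Since $\log\Delta$ is invertible, $v=0$, and so $q^\flat(\cdot,y)=0$. The vertical segment handles the case $P(x,0)=0$.
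\end{proof}

\section{Strong Continuity}\label{sec-continuity}

In this section, $A$ is any stable complex matrix, $q_A=P+\mi N$, and $S_t:=\Gamma_{\me^{tA}}$. We use the same letter for a quadratic form and for its symmetric bilinear form. Define real matrices $F$, $I$ and $F_0$ by
\[
\xi(FX)=A\xi(X),\qquad\xi(IX)=\mi\xi(X),\qquad\varpi(F_0X,X')=2N^\sharp(X,X').
\]
The group $\me^{rF_0}$ preserves $\varpi$ and is block diagonal with respect to $X=(x,y)$. Put
\[
X_r:=\me^{rF}X,\qquad U_r:=\me^{-rF_0}X_r,\qquad h_t:=\me^{tF}-\me^{tF_0}.
\]
By \eqref{eq-dQ}, $\Pi_t(X)=\int_0^tP(X_r)\md r$.

\begin{lemma}
We have
\begin{align}
\varpi((F-F_0)X,X')&=2N^\flat(X,X')+2P(X,IX'),\label{eq-F}\\
S_tu_X&=\me^{-\Pi_t(X)+\mi\Theta_t(X)}\,\cW(\me^{tF_0}X)\cW(h_tX)\psi,\label{eq-exact}
\end{align}
where $\Theta_t$ is the real quadratic form
\[
\Theta_t(X):=-\int_0^tN^\flat(X_r)\md r-\frac12\int_0^t\varpi(U_r-X,\dot U_r)\md r.
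\]
\end{lemma}

\begin{proof}
The function $\ell(X'):=b(X,FX')+b(FX,X')$ satisfies $\ell(IX')=\mi\ell(X')$. Since $q_A(X)=-b(X,FX)$, identity \eqref{eq-antisym} gives
\[
-2q_A(X,X')=\ell(X')-\mi\varpi(FX,X').
\]
Thus $\Re\ell(X')=-2P(X,X')$, and $\Im\ell(X')=-\Re\ell(IX')=2P(X,IX')$. Taking imaginary parts in the display proves \eqref{eq-F}.

By Lemma~\ref{lem-coherent}, $S_tu_X=\me^{\varphi(X_t)-\varphi(X)}\cW(X_t)\psi$. Moreover,
\[
\partial_r\varphi(X_r)=-q_A(X_r)-\tfrac\mi2\varpi(X_r,\dot X_r),\qquad\varpi(X_r,\dot X_r)=-2N^\sharp(X_r)+\varpi(U_r,\dot U_r).
\]
Integration gives $\varphi(X_t)-\varphi(X)=-\Pi_t(X)+\mi\Theta_t(X)-\frac\mi2\varpi(X,U_t)$. Since $\varpi(X,U_t)=\varpi(\me^{tF_0}X,h_tX)$, formula \eqref{eq-exact} follows from \eqref{eq-WW}.
\end{proof}

\begin{proposition}\label{prop-sufficient}
If $q_A$ satisfies \eqref{G}, then $(S_t)_{t\ge0}$ is a strongly continuous semigroup on $\cB_p(\mathsf h)$. Its generator is $L_A$, and $L_A$ has compact resolvent.
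\end{proposition}

\begin{proof}
By \eqref{eq-Pi} and Proposition~\ref{prop-test}, $S_t$ is nuclear for $t>0$. The main task is to bound $\|S_t\|$ for small $t$. The constants below do not depend on $t$.

\emph{Step 1: comparison of the flows.} We have $|N^\flat|\le\kappa P^\sharp$ and $0\le P\le2P^\sharp$. Hence \eqref{eq-F} gives $|(F-F_0)X|\le CP^\sharp(X)^{1/2}$. Set
\[
D(X):=\int_0^tP^\sharp(X_r)\md r,\qquad D_0(X):=\int_0^tP^\sharp(\me^{rF_0}X)\md r.
\]
Since $\dot U_r=\me^{-rF_0}(F-F_0)X_r$, for $t\le1$ we obtain
\[
\int_0^t|\dot U_r|\md r\le C\sqrt{tD(X)},\qquad\sup_{r\le t}|h_rX|\le C\sqrt{tD(X)}.
\]
By Minkowski's inequality, for both $R=P$ and $R=P^\sharp$,
\[
\Big|\Big(\int_0^tR(X_r)\md r\Big)^{1/2}-\Big(\int_0^tR(\me^{rF_0}X)\md r\Big)^{1/2}\Big|\le CtD(X)^{1/2}.
\]
The choice $R=P^\sharp$ gives $D\le4D_0$ for small $t$. If $X=(x,0)$ or $X=(0,y)$, then $P=P^\sharp$ along $\me^{rF_0}X$, so the choice $R=P$ gives $D_0(X)\le4\Pi_t(X)$ for small $t$. As $D_0$ has no mixed part, $D\le16\,\Pi_t^\sharp$. Therefore
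\begin{equation}\label{eq-estimates}
|\Theta_t|\le C\Pi_t^\sharp,\qquad|h_tX|^2\le Ct\,\Pi_t^\sharp(X).
\end{equation}

\emph{Step 2: splitting the displacement.} Let $(\tilde x,\tilde y)$ be the coordinates given by Lemma~\ref{lem-normal} for $\Pi_t$. Write
\[
h_tX=(h_{11}\tilde x+h_{12}\tilde y,\ h_{21}\tilde x+h_{22}\tilde y),
\]
so that $\|h_{ij}\|\le C\sqrt t$. Then $h_t=h'+h''$, where
\[
h'X:=\big((h_{11}+h_{12})\tilde x,\ (h_{21}+h_{22})\tilde y\big),\qquad h''X:=\big(h_{12}(\tilde y-\tilde x),\ h_{21}(\tilde x-\tilde y)\big).
\]
The map $h'$ is block diagonal, and
\[
|h'X|^2\le Ct\,\Pi_t^\sharp(X)\le Ct^2|X|^2,\qquad|h''X|^2\le Ct\,\Pi_t(X).
\]
Thus $G_t:=\me^{tF_0}+h'$ is block diagonal and tends to the identity as $t\to0$. By \eqref{eq-WW} and \eqref{eq-exact},
\[
S_tu_X=\me^{-\Pi_t(X)+\mi\Theta'_t(X)}\,\cW(G_tX)\cW(h''X)\psi,
\]
where $\Theta'_t(X)=\Theta_t(X)+\frac12\varpi(h'X,h''X)-\frac12\varpi(\me^{tF_0}X,h'X)$. The last term has no mixed part, so $|(\Theta'_t)^\flat|\le C\Pi_t^\sharp$.

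\emph{Step 3: reduction to Schur multipliers.} Write $\Pi_t(X)=|M_tX|^2$ with $M_t$ invertible, and put
\[
g_t(z):=\me^{-|z|^2/2}\,\cW(h''M_t^{-1}z)\psi,\qquad z\in\R^{2n}.
\]
Products of $\psi$ with polynomials in the fields, on either side, are trace class. Hence $X\mapsto\cW(X)\psi$ is smooth in trace norm, with polynomially bounded derivatives. Since $\|h''M_t^{-1}\|\le C$, the $g_t$ form a bounded set of $\cB_1(\mathsf h)$-valued Schwartz functions. Consequently
\[
g_t(z)=\int\me^{\mi w\cdot z}\widehat g_t(w)\md w,\qquad\int\|\widehat g_t(w)\|_1\md w\le C.
\]
Now \eqref{eq-integral} becomes
\[
S_tY=c_0\iint\me^{\mi w\cdot M_tX}\,\me^{-\Pi_t(X)/2+\mi\Theta'_t(X)}\Tr(u'_XY)\,\cW(G_tX)\widehat g_t(w)\md X\md w.
\]
The first exponential is a product of unimodular functions of $x$ and of $y$. By Lemmas~\ref{lem-schur} and~\ref{lem-transfer}, the integral in $X$ has $p$-norm at most $C\|\widehat g_t(w)\|_1\|Y\|_p$. Hence $\|S_t\|\le C$ for small $t$.

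The orbits $t\mapsto S_tY_\xi$ are continuous, so the semigroup is strongly continuous. The dense subspace $\cX$ is invariant, and the generator agrees with $L_A$ on it. It is therefore a core \cite[Proposition~II.1.7]{EN00}. Finally, the generator of an immediately compact semigroup has compact resolvent \cite[Theorem~II.4.29]{EN00}.
\end{proof}

\begin{proposition}\label{prop-necessary}
If $p\ne2$ and $M:=\sup_{0<t\le1}\|S_t\|<\infty$, then $q_A$ satisfies \eqref{G}.
\end{proposition}

\begin{proof}
Proposition~\ref{prop-test} and \eqref{eq-dQ} give $P\ge0$. Let $c=(c_{jk})$ be an $m\times m$ matrix. If the mutual distances of points $x_1,\ldots,x_m$, and those of $y_1,\ldots,y_m$, tend to infinity, then
\begin{equation}\label{eq-separated}
\Big\|\sum_{j,k}c_{jk}W(x_j)\psi W(y_k)\Big\|_p\longrightarrow\|c\otimes\psi\|_p=\|c\|_p.
\end{equation}
To see this, approximate $\psi$ by a finite-rank operator. Since $W(x)\to0$ weakly as $|x|\to\infty$, the map $(v_j)\mapsto\sum_jW(x_j)v_j$ is asymptotically isometric on every finite-dimensional subspace of $\mathsf h^m$, and likewise for the $y_k$.

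Now fix distinct points $x_j$ and distinct points $y_k$, and apply $S_t$ to $\sum c_{jk}u_{(x_j,y_k)/\sqrt t}$. As $t\to0$, we have $\Pi_t/t\to P$, $\Theta_t/t\to-N^\flat$ and $h_t/\sqrt t\to0$. Formulas \eqref{eq-exact} and \eqref{eq-separated} yield
\begin{equation}\label{eq-limit}
\big\|\big(\me^{-P(x_j,y_k)-\mi N^\flat(x_j,y_k)}c_{jk}\big)\big\|_p\le M\|c\|_p.
\end{equation}
Suppose that \eqref{eq-Gprime} fails. By symmetry, we may assume $P(0,y_0)=0$ and $N^\flat(x_0,y_0)=2\pi$. Take $x_j=jx_0/m$ and $y_k=ky_0$. Then $P(x_j,y_k)=P(x_j,0)\le P(x_0,0)$. By \eqref{eq-limit}, entrywise multiplication by $(\me^{-2\pi\mi jk/m})$ has norm at most $M\me^{P(x_0,0)}$ on $m\times m$ matrices.

The matrix of ones has $p$-norm $m$, whereas the matrices $(\me^{\pm2\pi\mi jk/m})$ have $p$-norm $m^{1/2+1/p}$. The multiplier norm is therefore at least $m^{|1/p-1/2|}$, a contradiction for large $m$.
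\end{proof}

Theorem~\ref{thm-generation}(b) follows from the two propositions with $A=Z$. When $p=2$, the point $(\mu,\nu)$ lies in $[0,1/2]^2$, so \eqref{G} holds by Lemma~\ref{lem-interior}.

\section{Spectra of the Induced Generators}\label{sec-spectra}

The first assertions of Theorem~\ref{thm-spectrum} are Lemmas~\ref{lem-convex} and~\ref{lem-interior}.

\subsection{The Interior of $\cK$}

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}(a)]
By Proposition~\ref{prop-point}, it suffices to show that $L$ has compact resolvent. Under \eqref{G}, this is Proposition~\ref{prop-sufficient}. Let $(\mu,\nu)$ be interior to $\cK$. If $\cR$ is contained in the plane $\theta=0$, then $\cK=\cK_0$, and \eqref{G} holds by Lemma~\ref{lem-interior}.

Otherwise, the convex set $\cR$ has nonempty interior in $\R^3$, and this interior projects onto the interior of $\cK$. Thus $\Re(\me^{\mi\theta}q)\ge0$ for all $\theta$ near some $\theta_0$. For $A:=\me^{\mi\theta_0}Z$, this means that $|\Im q_A|\le C\Re q_A$. Since $q_A$ is nondegenerate, $\Re q_A$ is positive definite. Hence $q_A$ satisfies \eqref{G}, and $A$ is stable by \eqref{eq-dQ}. Proposition~\ref{prop-sufficient} shows that $L_A=\me^{\mi\theta_0}L$ has compact resolvent.
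\end{proof}

\subsection{The Exterior of $\cK$}

For $\xi\ne0$, define the \emph{orbit function}
\[
f_\xi(\tau):=Q(\me^{\tau Z}\xi),\qquad\tau=\tau_1+\mi\tau_2\in\C.
\]
With $q=P+\mi N$ and $\xi_\tau:=\me^{\tau Z}\xi$, we have
\begin{equation}\label{eq-orbit}
\partial_1f_\xi=-P(\xi_\tau),\qquad\partial_2f_\xi=N(\xi_\tau),\qquad(\partial_1^2+\partial_2^2)f_\xi=2Q(Z\xi_\tau)+2Q(\mi Z\xi_\tau)>0.
\end{equation}
We call a critical point of $f_\xi$ a \emph{pass} if the restriction of $f_\xi$ to some smooth regular curve through that point has a strict local maximum there. The next result is proved in Appendix~\ref{app-orbits}.

\begin{proposition}\label{prop-pass}
If $(\mu,\nu)\notin\cK$, then some orbit function has a pass.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}(b)]
Replacing $\xi$ by another point of its orbit, we may assume that $f:=f_\xi$ has a pass at $0$. Let $\tau(r)$, $|r|\le\varepsilon$, be a regular curve with $\tau(0)=0$ and $f(\tau(r))<f(0)$ for $r\ne0$. Write $\xi=\xi(X)$ and $\eta=\eta(X)$, and put $g(\tau):=\eta^T\me^{\tau Z}\xi$. Then $g'(0)=-q(X)=0$, and polarization of $Q$ gives
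\[
\Re g(\tau)=f(0)+f(\tau)-Q(\xi_\tau-\xi).
\]
Since $Z\xi\ne0$, after decreasing $\varepsilon$ we have $\Re(g(\tau(r))-g(0))\le-cr^2$ with $c>0$. In particular, $g(\tau(r))-g(0)=-\alpha r^2+O(r^3)$ with $\Re\alpha>0$.

Fix $z\in\C$. For $R>0$, integrate along the curve:
\[
V_R:=\int\me^{-z\tau}Y_{R\xi_\tau}\md\tau.
\]
By Proposition~\ref{prop-point}, $V_R\in\dom L$, and $(L-z)V_R$ is the difference of the values of the integrand at the two endpoints. Hence, for some $\delta>0$,
\[
\|(L-z)V_R\|_p\le C\me^{R^2(f(0)-\delta)}.
\]
On the other hand, the substitution $r=u/R$ and dominated convergence give
\[
R\,\me^{-R^2g(0)}\Tr(Y'_{R\eta}V_R)=R\int\me^{-z\tau}\me^{R^2(g(\tau)-g(0))}\md\tau\longrightarrow\tau'(0)\sqrt{\pi/\alpha}\ne0
\]
as $R\to\infty$. Since $\Re g(0)=2f(0)$ and $\|Y'_{R\eta}\|_{p'}=\me^{R^2f(0)}$, we obtain $\|V_R\|_p\ge c'R^{-1}\me^{R^2f(0)}$ for large $R$, with $c'>0$. Every $z\in\C$ is therefore an approximate eigenvalue of $L$.
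\end{proof}

\section{Explicit Ranges of Parameters}\label{sec-ranges}

Let $\mathbf R:=\bigoplus_j\operatorname{diag}(1,-1)$. Then $\mathbf R\Delta^r\mathbf R=\overline{\Delta^r}$ for real $r$. If $Z$ commutes with $\mathbf R$, it follows that $q(\mathbf Rx,\mathbf Ry)=\overline{q(x,y)}$. The set $\cR$ is then symmetric under $\theta\mapsto-\theta$, and so
\begin{equation}\label{eq-reflection}
Z\mathbf R=\mathbf RZ\quad\Longrightarrow\quad\cK=\cK_0.
\end{equation}

\subsection{One Mode}

Let $d=1$, and abbreviate $\ch_r:=\cosh(r\beta)$ and $\sh_r:=\sinh(r\beta)$. Rotations commute with $\Delta$, so we may assume
\[
Z=-\gamma+\Omega J+k\mathbf R,\qquad k\ge0.
\]
Here $\gamma$, $\pm\Omega$ and $k=|\kappa|$ are the parameters of \cite{FL25}. We find $\mathbf C=2\gamma\Delta^{-1/2}-2k\ch_{1/2}\mathbf R$. Thus \eqref{eq-CP} and stability amount to $\gamma>0$ and $\gamma\ge k\ch_{1/2}$. Define
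\[
\mathsf D:=(\gamma^2-k^2)\sinh\frac\beta p\,\sinh\frac\beta{p'}-k^2\sinh^2\frac\beta2\,\sinh^2\frac{(2s-1)\beta}p.
\]

\begin{proposition}\label{prop-one}
The maps $T_t$ are bounded for all $t>0$ if and only if $\mathsf D\ge0$. If $\mathsf D>0$, they form a strongly continuous semigroup and $\sigma(L)=\Lambda$. If $\mathsf D<0$ and $\Omega=0$, then $\sigma(L)=\C$.
\end{proposition}

\begin{proof}
Put $m:=\mu+\nu-1/2$ and $\delta:=\mu-\nu$. By \eqref{eq-expanded}, $P$ is the sum of a form in $(x_1,y_1)$ with matrix $M_+$ and a form in $(x_2,y_2)$ with matrix $M_-$, where
\[
M_\pm=\begin{pmatrix}\gamma\ch_{1/2}\mp k\ch_{m+\delta}&\gamma\ch_m\mp k\ch_{1/2}\ch_\delta\\ \gamma\ch_m\mp k\ch_{1/2}\ch_\delta&\gamma\ch_{1/2}\mp k\ch_{m-\delta}\end{pmatrix}.
\]
The addition formulas give
\[
\det M_\pm=(\gamma^2-k^2)(\ch_{1/2}^2-\ch_m^2)-k^2\sh_{1/2}^2\sh_\delta^2=\mathsf D.
\]
Both matrices are positive definite at $k=0$, and $\mathsf D$ decreases strictly in $k$. Hence $P$ is positive definite, positive semidefinite or indefinite according as $\mathsf D$ is positive, zero or negative. Apply Theorems~\ref{thm-spectrum} and~\ref{thm-generation} and \eqref{eq-reflection}.
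\end{proof}

\begin{example}
Take the GNS embedding $s=0$, with $k>0$ and $\Omega=0$. There is a unique $p_c\in(1,2]$ such that
\[
(\gamma^2-k^2)\sinh(\beta/p_c')=k^2\sinh^2(\beta/2)\sinh(\beta/p_c).
\]
The spectrum is $\Lambda$ for $p>p_c$ and $\C$ for $1<p<p_c$. We have $p_c=2$ precisely when $\gamma=k\ch_{1/2}$, which is the case in which the GNS spectral gap computed in \cite{FL25} vanishes.
\end{example}

\begin{example}\label{ex-exceptional}
Let $\gamma=k\ch_{1/2}>0$ and $\nu=1/4$. Since $\ch_{1/2}<\ch_{1/2}^2<\ch_1$, there is $\mu\in(1/2,3/4)$ with $\ch_{2\mu-1/2}=\ch_{1/2}^2$. Then $m=\delta>0$ and the first row of $M_+$ vanishes. Thus $\mathsf D=0$ and $P(e_1,0)=0$, where $e_1,e_2$ is the standard basis of $\R^2$. However, \eqref{eq-expanded} gives
\[
N^\flat(e_1,e_2)=-2(\gamma\sh_m+k\ch_{1/2}\sh_\delta)\ne0.
\]
So $T_t$ is nuclear for every $t>0$, while $\sup_{0<t\le1}\|T_t\|=\infty$ by Proposition~\ref{prop-necessary}.
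\end{example}

\subsection{Ranges Valid for All Semigroups}

\begin{proof}[Proof of Theorem~\ref{thm-ranges}]
The inequality $|2s-1|\le p-1$ is equivalent to $\mu,\nu\le1/2$, so Theorems~\ref{thm-spectrum} and~\ref{thm-generation} prove (a) in this range. This includes all $p\ge2$. From now on, $p<2$.

Let $d=1$. If $k=0$, then $\mathsf D>0$. If $k>0$, complete positivity gives
\[
\mathsf D\ge k^2\sinh^2\frac\beta2\,\Big(\sinh\frac\beta p\,\sinh\frac\beta{p'}-\sinh^2\frac{(2s-1)\beta}p\Big),
\]
with equality when $\gamma=k\ch_{1/2}$. The Cauchy--Schwarz inequality, applied to the power series, shows that $\sinh u\sinh v>\sinh^2\sqrt{uv}$ for distinct $u,v>0$. Since $(pp')^{-1/2}=\sqrt{p-1}/p$, we get $\mathsf D>0$ whenever $|2s-1|\le\sqrt{p-1}$.

As $\beta\to0$, the expression in parentheses is $\beta^2p^{-2}\big(p-1-(2s-1)^2\big)+O(\beta^4)$. If $|2s-1|>\sqrt{p-1}$, we therefore take $\beta$ small, $\Omega=0$ and $\gamma=k\ch_{1/2}$, and apply Proposition~\ref{prop-one}.

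Now let $d=2$ and $\max(\mu,\nu)>1/2$. Since $q_{\nu,\mu}(y,x)=\overline{q_{\mu,\nu}(x,y)}$, we may assume $\mu>1/2$. Take $\beta_1=\beta+4$, $\beta_2=\beta$, and the stable matrix
\[
Z=\begin{pmatrix}-1_2&\epsilon1_2\\ \epsilon1_2&-1_2\end{pmatrix},\qquad\epsilon:=\frac1{\cosh1}.
\]
Diagonalizing $J$ splits $\mathbf C$ into the two matrices
\[
\begin{pmatrix}2\me^{\pm\beta_1/2}&-\epsilon(\me^{\pm\beta_1/2}+\me^{\pm\beta_2/2})\\-\epsilon(\me^{\pm\beta_1/2}+\me^{\pm\beta_2/2})&2\me^{\pm\beta_2/2}\end{pmatrix}.
\]
They have positive diagonal and determinant zero, so \eqref{eq-CP} holds. For $x=(u,0,v,0)$, formula \eqref{eq-expanded} gives
\[
P(x,0)=\cosh(\tfrac\beta2+2)\,u^2+\cosh(\tfrac\beta2)\,v^2-2\,\frac{\cosh(4\mu-1)}{\cosh1}\cosh(\tfrac\beta2+1)\,uv.
\]
Since $\cosh(4\mu-1)>\cosh1$, this form is indefinite for large $\beta$. Hence $T_t$ is unbounded for all small $t>0$. By \eqref{eq-reflection}, $(\mu,\nu)\notin\cK$, so $\sigma(L)=\C$. For $d>2$, add independent modes with $Z=-1_2$.
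\end{proof}

\begin{appendices}

\section{Gaussian Schur Multipliers}\label{app-schur}

For a function $m$ on $\R^n\times\R^n$, let $\|m\|_{\mathfrak m}$ be the infimum of $\sup_x\|f(x)\|\sup_y\|g(y)\|$ over all representations $m(x,y)=\langle f(x),g(y)\rangle$, valid almost everywhere, with $f$ and $g$ measurable and Hilbert-space valued. This norm is submultiplicative. It is unchanged by separate invertible linear substitutions in $x$ and $y$, and by unimodular factors depending on $x$ or on $y$ alone.

Multiplication of integral kernels by $m$ has norm at most $\|m\|_{\mathfrak m}$ on $\cB_p(L^2(\R^n))$. For $p=1$, this is the Cauchy--Schwarz inequality applied to rank-one kernels. The other exponents follow by duality and interpolation.

\begin{lemma}\label{lem-normal}
Let $\Pi$ be a positive definite real quadratic form on $\R^n\oplus\R^n$. There are linear coordinates $\tilde x$ on the first summand and $\tilde y$ on the second in which $\Pi^\sharp=|\tilde x|^2+|\tilde y|^2$ and $\Pi\ge\frac12|\tilde x-\tilde y|^2$.
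\end{lemma}

\begin{proof}
Normalize the diagonal blocks and take a singular value decomposition of the mixed block. This gives $\Pi=|\tilde x|^2+|\tilde y|^2-2\tilde x^TU\tilde y$ with $0\le U\le1$. Then
\[
\Pi-\tfrac12|\tilde x-\tilde y|^2=\tfrac12(|\tilde x|^2+|\tilde y|^2)-\tilde x^T(2U-1)\tilde y\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-schur}
Let $\Pi$ be as above, and let $\Theta$ be a real quadratic form with $|\Theta^\flat|\le\kappa\Pi^\sharp$. Then $\|\me^{-\Pi+\mi\Theta}\|_{\mathfrak m}\le C(n,\kappa)$.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{lem-normal}, dropping the tildes, and discard $\Theta^\sharp$. Then $\Theta=x^TBy$ with $\|B\|\le2\kappa$. The function $\exp(-\Pi+\frac12|x-y|^2)$ is the Fourier transform of a probability measure, so its norm is at most one. The remaining factor is
\[
\me^{-\frac12|x-y|^2+\mi x^TBy}=(2/\pi)^{n/2}\int K_B(x-z,y-z)\,\me^{\mi x^TBz}\,\me^{\mi z^TB(y-z)}\md z,
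\]
where $K_B(u,v):=\me^{-|u|^2-|v|^2+\mi u^TBv}$. The kernels $K_B$ with $\|B\|\le2\kappa$ form a bounded subset of the Schwartz space, so their trace norms are bounded. Write $K_B(u,v)=\sum_js_jf_j(u)g_j(v)$ with unit vectors $f_j,g_j\in L^2(\R^n)$, $s_j\ge0$ and $\sum_js_j\le C(n,\kappa)$. Substitution represents the integral as a scalar product in $L^2(\R^n)\otimes\ell^2$, of a function of $x$ and a function of $y$, each of norm $(\sum_js_j)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $m\in L^1(\R^{2n})$, let $G=G_1\oplus G_2$ be invertible, and let $\chi\in\cB_1(\mathsf h)$. Then
\[
\Big\|\int m(X)\Tr(u'_XY)\,\cW(GX)\chi\md X\Big\|_p\le C|\det G|^{-1/2}\|m\|_{\mathfrak m}\|\chi\|_1\|\psi'\|_1\|Y\|_p.
\]
\end{lemma}

\begin{proof}
By singular value decomposition, we may replace $\chi$ by $|e\rangle\langle e'|$ and $\psi'$ by $|f'\rangle\langle f|$, where the four vectors have norm one. Define maps from $\mathsf h$ to $L^2(\R^n)$ by
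\begin{align*}
V_1v(x)&:=\langle W(x)f,v\rangle,&V_2v(y)&:=\langle W(-y)f',v\rangle,\\
V_3v(x)&:=\langle W(G_1x)e,v\rangle,&V_4v(y)&:=\langle W(-G_2y)e',v\rangle.
\end{align*}
By the orthogonality relations, the product of their norms is $C|\det G|^{-1/2}$. The operator $V_1YV_2^*$ has kernel $\Tr(u'_XY)$. The integral is obtained by multiplying this kernel by $m$ and composing with $V_3^*$ on the left and $V_4$ on the right.
\end{proof}

\section{Critical Points of Orbit Functions}\label{app-orbits}

An orbit function $f$ is real analytic, and its Hessian has positive trace by \eqref{eq-orbit}. By the Morse lemma with a parameter, near each critical point there are analytic coordinates $(u,v)$ in which
\begin{equation}\label{eq-normal}
f=f_0+u^2\qquad\text{or}\qquad f=f_0+u^2\pm v^k,\quad k\ge2.
\end{equation}

\begin{lemma}\label{lem-isolated}
All critical points of all orbit functions are isolated.
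\end{lemma}

\begin{proof}
By \eqref{eq-normal}, the non-isolated critical points of $f=f_\xi$ form a closed one-dimensional submanifold of $\C$. Suppose it has a component $\Sigma$. Then $\C\setminus\Sigma$ has two components, each with boundary $\Sigma$. Moreover, $f$ equals a constant $f_0$ on $\Sigma$, and $f>f_0$ nearby on both sides.

Let $\Lambda_\xi$ be the spectrum of $Z$ on the cyclic subspace generated by $\xi$. For $\lambda\in\Lambda_\xi$, a left eigenvector on this subspace cannot annihilate $\xi$, so $|\me^{\lambda\tau}|\le C|\xi_\tau|$. Since $\xi_\tau$ is bounded on $\Sigma$, there is $C_1$ such that
\[
\Sigma\subset D:=\{\tau:\Re(\lambda\tau)\le C_1\text{ for all }\lambda\in\Lambda_\xi\}.
\]
The complement of $D$ is a union of half-planes. By stability, each of them contains all sufficiently negative real numbers, so the complement is connected. One component $O$ of $\C\setminus\Sigma$ is therefore contained in $D$.

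On $D$ we have $|\xi_\tau|\le C(1+|\tau|)^n$. Fix $\lambda\in\Lambda_\xi$. The function $w(\tau):=\Re(1+C_1-\lambda\tau)^{1/2}$ is positive and harmonic on $D$, and grows like $|\tau|^{1/2}$. Apply the maximum principle on $O$ to $\log|\xi_\tau|-\epsilon w$ and let $\epsilon\to0$. This shows that $f$ is bounded on $O$. Applying it again, to $f-\epsilon w$, gives $f\le f_0$ on $O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pass}]
\emph{Step 1: $q$ takes every complex value.} By the theorem of Dines \cite{Din41}, the joint range of two real quadratic forms is a convex cone. If the range of $q$ is not $\C$, then $\Re(\me^{\mi\theta}q)\ge0$ for some $\theta$. By \eqref{eq-dQ}, the trace of this form with respect to $Q$ is $-4\cos\theta\,\Tr Z$, and $\Tr Z<0$. Hence $\cos\theta\ge0$.

Since $(\mu,\nu)\notin\cK$, we must have $\cos\theta=0$, and then $N=0$. The orbit functions now depend only on $\tau_1$. By Lemma~\ref{lem-isolated}, $P$ vanishes only at the origin. Its trace is positive, so $P\ge0$ and $(\mu,\nu)\in\cK$, a contradiction.

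For the rest of the proof, suppose that no orbit function has a pass. In particular, the Hessian at every critical point is positive semidefinite.

\emph{Step 2: some orbit function has a strict local minimum.} Rotating the $\tau$-plane multiplies $q$ by a unimodular constant. Since $q$ is nondegenerate, we may assume in this step that $N$ is nondegenerate. The quadric $\{N=0\}$ is then a connected analytic hypersurface in the projective space of $\R^{4d}$. By Step~1, $P$ takes both signs on it. There is therefore a point $\xi_0\ne0$ with $q(\xi_0)=0$ such that $P$ takes both signs on $\{N=0\}$ in every neighborhood of $\xi_0$.

Assume first that $\partial_2^2f_{\xi_0}(0)>0$. For $\xi$ near $\xi_0$, solve $\partial_2f_\xi(r+\mi\chi_\xi(r))=0$ for $|r|\le\epsilon$ by the implicit function theorem. Put $g_\xi(r):=f_\xi(r+\mi\chi_\xi(r))$. Critical points of $g_\xi$ correspond to critical points of $f_\xi$. The function $g_{\xi_0}$ is nonconstant by Lemma~\ref{lem-isolated}, and it has no local maximum at $0$ because there is no pass. If it has a local minimum at $0$, then $f_{\xi_0}$ has a strict local minimum, as required.

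Otherwise, for small $\epsilon$, the numbers $g'_{\xi_0}(\pm\epsilon)$ are nonzero and have the same sign. This persists for $\xi$ near $\xi_0$. If $N(\xi)=0$, then $\chi_\xi(0)=0$ and $g'_\xi(0)=-P(\xi)$, which can be given the opposite sign. The analytic function $g_\xi$ then has a strict local maximum, so $f_\xi$ has a pass, a contradiction.

It remains to consider $\partial_2^2f_{\xi_0}(0)=0$. Then $\partial_1\partial_2f_{\xi_0}(0)=0$ and $\partial_1^2f_{\xi_0}(0)>0$. By \eqref{eq-orbit}, the nonzero differential of $N$ at $\xi_0$ vanishes on the tangent plane of the orbit, and that of $P$ does not. The two differentials are independent, so $N$ takes both signs on $\{P=0\}$ near $\xi_0$. The preceding argument applies with $\tau_1$ and $\tau_2$ exchanged.

\emph{Step 3: no orbit function has a strict local minimum.} Suppose that $f=f_\xi$ has one at $\tau_*$. Every critical point of $f$ has the normal form $f_0+u^2+v^k$. It is a strict local minimum when $k$ is even. Around the critical points with $k$ odd, choose a locally finite family of small disjoint coordinate neighborhoods, and set
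\[
V:=-\nabla f-\sum_j\chi_j\,\partial_v.
\]
Here $\chi_j\ge0$ is smooth, compactly supported in the $j$th neighborhood, and positive at the critical point, and $|\chi_j\partial_v|\le1$. Then $Vf\le-|\nabla f|^2$. The zeros of $V$ are exactly the local minima of $f$, and each has an open basin of attraction. The first and second derivatives of $f$ are bounded by $Cf$, so forward trajectories have bounded speed and exist for all times.

Let $B$ be the basin of $\tau_*$. On $\overline B$ we have $f\ge f(\tau_*)>0$, whereas $f(t)\to0$ as $t\to+\infty$ by stability. Hence $\partial B\ne\emptyset$. A forward trajectory $\tau(t)$ starting in $\partial B$ remains there. Along it, $|\nabla f|^2$ is integrable and Lipschitz in $t$, so $\nabla f(\tau(t))\to0$.

Suppose that this trajectory had a limit point. The function $f$ would be constant along the trajectory of that point, which would thus consist of critical points. By Lemma~\ref{lem-isolated}, the limit point would be a zero of $V$, that is, a local minimum lying in $\partial B$. This is impossible, because distinct basins are open and disjoint. Therefore $|\tau(t)|\to\infty$.

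Choose $t_j\to\infty$ such that $\me^{\tau(t_j)Z}\xi\to\xi_\infty$. Then $Q(\xi_\infty)\ge f(\tau_*)>0$, and $f(\tau(t_j)+\cdot)\to f_{\xi_\infty}$ locally uniformly, together with its derivatives. For every $r\ge0$, there are $t'_j\ge t_j$ with $|\tau(t'_j)-\tau(t_j)|=r$. Passing to the limit along a subsequence, we find a critical point of $f_{\xi_\infty}$ of modulus $r$. Hence $0$ is a non-isolated critical point of $f_{\xi_\infty}$, contrary to Lemma~\ref{lem-isolated}.

Steps 2 and 3 contradict each other, so some orbit function has a pass.
\end{proof}

\end{appendices}

\end{document}
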